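\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\D}{\mathsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Systems of hyperspaces: a direct proof]{A direct proof of the Banakh--Mazurenko theorem on systems of hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57N20; 54B20; 54F45}
\keywords{Hyperspace, dimension function, Hilbert cube, $Z$-set.}

\begin{abstract}
Banakh and Mazurenko determined when the sublevel sets of a dimension function on a hyperspace $2^X$ form a system homeomorphic to $\la Q^\IQ,Q^{\IQ_{\le\gamma}}\times s^{\IQ_{>\gamma}}\ra_{\gamma\in\Gamma}$. We give a short proof of their theorem which uses no results on absorbing systems or strong universality. It also shows that the axiom of $\w$-additivity can be omitted.
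\end{abstract}
\maketitle

\section{Introduction}

Many naturally defined families of compact sets turn out to be copies of standard infinite-dimensional spaces. The basic example is the hyperspace $2^X$ of all non-empty compact subsets of $X$, with the Vietoris topology. By D.~Curtis and R.~Schori \cite{CS}, it is a copy of the Hilbert cube $Q=[-1,1]^\w$ precisely when $X$ is a non-degenerate Peano continuum.

J.~Dijkstra, J.~van Mill and J.~Mogilski \cite{DMM} described the filtration of $2^Q$ by covering dimension in terms of $Q$ and its pseudointerior $s=(-1,1)^\w$. T.~Dobrowolski and L.~Rubin \cite{DR} included cohomological dimension. H.~Gladdines and J.~van Mill \cite{GM1} replaced $Q$ by an infinite product of Peano continua, and R.~Cauty \cite{Ca} settled the case of an arbitrary Peano continuum. T.~Banakh and N.~Mazurenko \cite{BM} then proved a general theorem that also covers real-valued dimensions, such as the Hausdorff dimension. We give a direct proof of that theorem, under the following axioms.

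\begin{definition}\label{dim}
Let $2^X_*=2^X\cup\{\emptyset\}$. We call $\D:2^X_*\to[0,\infty]$ a {\em dimension function} if
\begin{enumerate}
\item $\D(\emptyset)=0$;
\item $\D(A)\le\D(B)$ whenever $A\subset B$;
\item $\D(F\cup A\cup B)\le\max\{\D(A),\D(B)\}$ whenever $F$ is finite and $A\cap B=\emptyset$.
\end{enumerate}
\end{definition}

The definition in \cite{BM} has a fourth axiom, $\w$-additivity, which we shall not need.

Put $\D_{\le\gamma}(X)=\{K\in2^X:\D(K)\le\gamma\}$. For a set $A$ of reals write $A_{>\gamma}=A\cap(\gamma,\infty)$, and similarly for the other inequalities. For $\gamma\in\Gamma\subset[0,\infty)$ let $\gamma^+=\inf\Gamma_{>\gamma}$ and $\gamma^-=\sup\Gamma_{<\gamma}$, where $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$, and let
$$(\gamma]_\Gamma=\begin{cases}
(\gamma,\gamma^+]&\text{if $\gamma<\gamma^+$,}\\
(\gamma^-,\gamma]&\text{if $\gamma^-<\gamma=\gamma^+$ and $\gamma^-\in\Gamma$,}\\
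[\gamma^-,\gamma]&\text{otherwise.}
\end{cases}$$
The following statement contains Theorem~1 of \cite{BM}.

\begin{theorem}\label{main}
Let $\D$ be a dimension function on a topological space $X$, and let $\Gamma\subset[0,\infty)$. A homeomorphism $2^X\to Q^\IQ$ carrying $\D_{\le\gamma}(X)$ onto $Q^{\IQ_{\le\gamma}}\times s^{\IQ_{>\gamma}}$ for all $\gamma\in\Gamma$ exists if and only if
\begin{enumerate}
\item $X$ is a non-degenerate Peano continuum,
\item $\D_{\le\gamma}(X)$ is a $G_\delta$-set in $2^X$ for every $\gamma\in\Gamma$, and
\item for every $\gamma\in\Gamma$ and every non-empty open $U\subset X$ there is a compact set $K\subset U$ with $\D(K)\in(\gamma]_\Gamma$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{BM}, which shows that both systems are absorbing. It imports a uniqueness theorem for absorbing systems, the strong universality of the pair $(Q,Q\setminus s)$, and a criterion for strong universality in hyperspaces \cite[Theorem~7]{BM}, whose proof has to be extracted from \cite{Ca}. We use none of these. Each of the two cubes is coded in the other by one formula, \eqref{Wmodel} or \eqref{Whyper}, and a back-and-forth argument gives the homeomorphism. The case analysis over $\Gamma$ reduces to the observation \eqref{class} and Lemma~\ref{zero}. Apart from general topology, we rely on three classical facts.
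\begin{itemize}
\item[(F1)] For a compact metrizable space $X$, the hyperspace $2^X$ is homeomorphic to $Q$ if and only if $X$ is a non-degenerate Peano continuum \cite{CS}.
\item[(F2)] For such a continuum there is a homotopy $H:2^X\times[0,1]\to2^X$ with $H(K,0)=K$ and $H(K,t)$ finite for all $t>0$; see \cite{Cu}, \cite[\S8.4]{vM}.
\item[(F3)] For every $\e>0$ there is $\delta>0$ such that any homeomorphism between two $Z$-sets of $Q$ moving points by at most $\delta$ extends to a homeomorphism of $Q$ moving points by at most $\e$ \cite[\S6.4]{vM}.
\end{itemize}
Here a closed set $A\subset Q$ is a {\em $Z$-set} if the identity of $Q$ is a uniform limit of continuous maps into $Q\setminus A$.

Several ideas are borrowed. The back-and-forth argument, with perturbations proportional to the distance from the set already treated, is standard in the theory of absorbers \cite{DMM}, \cite{GM2}. So is writing information into remote coordinates. Inserting finitely many disjoint small pieces into an approximation of a compact set is Cauty's method \cite{Ca}; see the account in \cite[\S3.2]{KS}. The convergent sequence of compacta and arcs in Section~\ref{local} follows \cite[Theorem~8]{BM}. Lemma~\ref{true}, which replaces $\w$-additivity, adapts the ``true stages'' of recursion theory \cite{So}. The idea of dropping that axiom was suggested by the theorem of Dougherty, Kechris and Louveau that $G_\delta$ ideals of compact sets are $\sigma$-ideals; see \cite{Ke}.

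\section{Graded Hilbert cubes}

All maps are continuous, and $\IN=\{1,2,\dots\}$. Until the proof of Theorem~\ref{main} we fix a non-empty set $\Gamma\subset[0,\infty)$. For $a,b\in[0,\infty]$ write $a\sim b$ if $a$ and $b$ exceed the same elements of $\Gamma$. Then for $\gamma\in\Gamma$ and $a\in[0,\infty]$,
\begin{equation}\label{class}
a\in(\gamma]_\Gamma\iff a\sim\gamma^+.
\end{equation}
Indeed, both sides say that $a\le\gamma^+$ and that $a$ exceeds every element of $\Gamma_{<\gamma^+}$.

\begin{definition}
A {\em graded cube} is a space $M$ homeomorphic to $Q$ with a function $d:M\to[0,\infty]$, not necessarily continuous, such that
\begin{itemize}
\item the sets $M_\gamma=\{x\in M:d(x)>\gamma\}$, $\gamma\in\Gamma$, are $\sigma$-compact;
\item the identity of $M$ is a uniform limit of maps into $d^{-1}(0)$.
\end{itemize}
We use the letter $d$ for all gradings. A map $f:N\to M$ of graded cubes is {\em faithful on} $B\subset N$ if $d(f(y))\sim d(y)$ for all $y\in B$. It is {\em faithful} if this holds for $B=N$.
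\end{definition}

Put $M_+=\bigcup_{\gamma\in\Gamma}M_\gamma$. This set misses $d^{-1}(0)$, so all its compact subsets are $Z$-sets. It is $\sigma$-compact by the next lemma.

\begin{lemma}\label{zero}
For every graded cube $N$ there are maps $r_k:N\to[0,1]$ and numbers $\gamma_k\in\Gamma$, $k\in\IN$, such that the maps $r_k$ separate the points of $N$, $r_k^{-1}(0)\subset N_{\gamma_k}$, and
\begin{equation}\label{levels}
N_\gamma=\bigcup\{r_k^{-1}(0):\gamma_k^+>\gamma\}\quad\text{for all }\gamma\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be a countable dense subset of $\Gamma$ containing the countably many $\gamma\in\Gamma$ with $\gamma<\gamma^+$. For each $\beta\in\Delta$ write $N_\beta$ as a countable union of zero sets of maps $N\to[0,1]$, and give these maps the label $\beta$. Add countably many strictly positive maps that separate points, with arbitrary labels from $\Gamma$. Enumerate all the labelled maps as $(r_k,\gamma_k)$.

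If $\gamma_k^+>\gamma$, then $\gamma_k\ge\gamma$, so $r_k^{-1}(0)\subset N_\gamma$. Conversely, let $y\in N_\gamma$. Take $\beta=\gamma$ if $\gamma<\gamma^+$, and any $\beta\in\Delta\cap(\gamma,d(y))$ otherwise. Then $\beta\in\Delta$, $y\in N_\beta$ and $\beta^+>\gamma$.
\end{proof}

\begin{definition}
A {\em coding} of a graded cube $N$ in a graded cube $M$ is a map $W:M\times N\times(0,1]\to M$ such that, for some compatible metric $\rho$ on $M$,
\begin{itemize}
\item[(C1)] $\rho(W(x,y,t),x)\le t$;
\item[(C2)] $d(W(x,y,t))\sim d(y)$;
\item[(C3)] if $W(x,y,t)=W(x',y',t')$ and $t\le t'\le2t$, then $y=y'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{bf}
If each of two graded cubes $M$, $N$ has a coding in the other, then there is a faithful homeomorphism $N\to M$.
\end{theorem}

\begin{proof}
Let $B\subset C\subset N_+$ be compact sets and let $h:N\to M$ be a homeomorphism faithful on $B$. We claim that $h$ can be uniformly approximated by homeomorphisms that agree with $h$ on $B$ and are faithful on $C$.

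Let $W$ be a coding of $N$ in $M$ and let $0<\e\le\frac13$. Put $\tau(y)=\e\min\{1,\dist(h(y),h(B))\}$, distances to $\emptyset$ being infinite, and
$$g(y)=\begin{cases}h(y)&\text{if $y\in B$,}\\ W(h(y),y,\tau(y))&\text{if $y\in N\setminus B$.}\end{cases}$$
By (C1) we have $\rho(g(y),h(y))\le\tau(y)$, so $g$ is continuous. By (C2) it is faithful. If $g(y)=g(y')$ and $\tau(y)\le\tau(y')$, then
$$\tau(y')-\tau(y)\le\e\rho(h(y),h(y'))\le\tfrac13\big(\tau(y)+\tau(y')\big),$$
whence $\tau(y')\le2\tau(y)$. So either both points lie in $B$ or (C3) applies, and in both cases $y=y'$. Thus $g$ is an embedding. The sets $h(C)$ and $g(C)$ are $Z$-sets, because $C\subset N_+$ and $g(C)\subset M_+$. For small $\e$, (F3) extends $gh^{-1}:h(C)\to g(C)$ to a homeomorphism $f$ of $M$ as close to the identity as we wish. Then $fh$ proves the claim.

Write $N_+$ and $M_+$ as countable unions of compact sets. Start with any homeomorphism $h_0$ and $B_0=\emptyset$. Apply the claim alternately to the current homeomorphism and to its inverse, adding one of these compact sets at each step. We obtain homeomorphisms $h_n$ and increasing compact sets $B_n\subset N_+$ such that $h_n$ is faithful on $B_n$, $h_{n+1}|B_n=h_n|B_n$, $\bigcup_nB_n=N_+$ and $\bigcup_nh_n(B_n)=M_+$. Since inversion is continuous, we can keep $h_{n+1}$ and $h_{n+1}^{-1}$ within $2^{-n}$ of $h_n$ and $h_n^{-1}$, respectively. Then $h=\lim h_n$ is a homeomorphism, faithful on $N_+=h^{-1}(M_+)$. For $y\notin N_+$, neither $d(y)$ nor $d(h(y))$ exceeds any element of $\Gamma$. Hence $h$ is faithful.
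\end{proof}

\section{Coding in the model system}\label{smodel}

Identify $Q^\IQ$ with $[-1,1]^\IN$, and let $q_i\in\IQ$ be the index of the factor $Q$ containing the $i$-th coordinate. Each rational occurs infinitely often among the $q_i$. Put
$$d(x)=\sup\big(\{0\}\cup\{q_i:|x_i|=1\}\big).$$
For $\gamma\ge0$ we have $\{x:d(x)\le\gamma\}=Q^{\IQ_{\le\gamma}}\times s^{\IQ_{>\gamma}}$, and the complement of this set is a countable union of faces. Also $d(ux)=0$ for $0<u<1$. So $Q^\IQ$ is a graded cube.

Each value $v\in[0,\infty]$ is taken by $d$ on a dense set. To see this, start from a point of $(-1,1)^\IN$ and replace by $1$ the coordinates with $q_i<v$ and $i$ large.

\begin{theorem}\label{model}
Every graded cube $N$ has a coding in $Q^\IQ$.
\end{theorem}

\begin{proof}
Take $r_k,\gamma_k$ from Lemma~\ref{zero}. Choose $k_i\in\IN$ so that every element of $\IQ\times\IN$ occurs infinitely often as $(q_i,k_i)$. Let $\psi_i=1-r_{k_i}$ if $q_i<\gamma_{k_i}^+$, and $\psi_i=0$ otherwise. Define
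\begin{equation}\label{Wmodel}
W(x,y,t)_i=(1-u_i)x_i+u_i\psi_i(y),\quad\text{where }u_i=\min\{1,it\}.
\end{equation}
Condition (C1) holds for the metric $\rho(x,x')=\max_i|x_i-x_i'|/(2i)$.

Since $u_i>0$, the $i$-th coordinate can be $\pm1$ only if $\psi_i(y)=1$. For $i\ge1/t$ it equals $\psi_i(y)$. So, for $\gamma\in\Gamma$, we have $d(W(x,y,t))>\gamma$ if and only if $r_k(y)=0$ and $\gamma<q<\gamma_k^+$ for some $(q,k)\in\IQ\times\IN$. By \eqref{levels} this means that $d(y)>\gamma$, which proves (C2).

Finally, $W(x,y,t)=W(x',y',t')$ gives $\psi_i(y)=\psi_i(y')$ for all large $i$. Then $r_k(y)=r_k(y')$ for all $k$, so $y=y'$.
\end{proof}

\section{Coding in systems of hyperspaces}

In this section and the next, until the proof of Theorem~\ref{main}, we assume that $X$ and $\D$ satisfy conditions (1)--(3) of that theorem. Give $X$ a metric of diameter at most $1$, and let $\rho$ be the Hausdorff metric. By compactness we can reparametrize the homotopy in (F2) so that $\rho(H(K,t),K)\le t$.

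By Definition~\ref{dim} and induction, for a finite set $F$ and pairwise disjoint compact sets $K_1,\dots,K_m$, $m\ge0$, we have
\begin{equation}\label{add}
\D(F\cup K_1\cup\dots\cup K_m)=\max\{0,\D(K_1),\dots,\D(K_m)\}.
\end{equation}
In particular $\D$ vanishes on finite sets. By (F1), (F2) and condition (2), the hyperspace $2^X$ with $d=\D$ is a graded cube.

A {\em local code} of a graded cube $N$ in an open set $U\subset X$ is a faithful map $\varphi:N\to2^X$ such that each $\varphi(y)$ is an infinite subset of $U$, and $\varphi(y)\triangle\varphi(y')$ is infinite whenever $y\ne y'$.

\begin{theorem}\label{glue}
If $N$ has a local code in every non-empty open subset of $X$, then $N$ has a coding in $2^X$.
\end{theorem}

\begin{proof}
Transfer the convex structure of $Q$ to $2^X$ by any homeomorphism. For $A,B\in2^X$ and $u\in[0,1]$ put
$$\lambda(A,B,u)=H\big((1-u)A+uB,\;u(1-u)\rho(A,B)\big).$$
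This is a path from $A$ to $B$, constant if $A=B$. If $A$ is finite, then so is $\lambda(A,B,u)$ for every $u<1$. By uniform continuity there are $\delta_n>0$, $n\ge0$, such that
\begin{equation}\label{mod}
\rho(A,B)\le3\delta_n\ \Longrightarrow\ \rho(\lambda(A,B,u),A)\le2^{-n-3}\ \text{ for all }u.
\end{equation}

Since $X$ has no isolated points, there are pairwise disjoint finite $\delta_n$-nets $E_n$ in $X$. For $p\in E_n$ let $U_p$ be an open ball about $p$ whose radius is at most $\delta_n$ and at most half the distance from $p$ to the other points of $E_0\cup\dots\cup E_{n+3}$. Then
\begin{equation}\label{disj}
U_p\cap U_{p'}=\emptyset\quad\text{for distinct $p\in E_n$, $p'\in E_{n'}$ with $|n-n'|\le3$.}
\end{equation}
Let $\varphi_p$ be a local code of $N$ in $U_p$, and let $\chi(u)=\max\{0,\min\{1,2-u\}\}$. For $K\in2^X$, $t\in(0,1]$ and $p\in E_n$ put
$$F=H(K,t/2),\qquad\theta_p=\chi\big(|n+\log_2t|\big)\cdot\chi\big(\dist(p,F)/\delta_n\big),$$
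and define
\begin{equation}\label{Whyper}
W(K,y,t)=\bigcup_{n\ge0}\,\bigcup_{p\in E_n}\lambda\big(F,\,F\cup\varphi_p(y),\,\theta_p\big).
\end{equation}
Locally in $t$, all but finitely many terms equal $F$. So $W$ is a continuous map into $2^X$.
\smallskip

(C1) If $p\in E_n$ and $\theta_p>0$, then $t>2^{-n-2}$ and $\rho(F,F\cup\varphi_p(y))\le3\delta_n$. By \eqref{mod}, every term of \eqref{Whyper} is within $t/2$ of $F$. Hence the union is within $t/2$ of $F$ and within $t$ of $K$.
\smallskip

(C2) The set $S=S(K,t)=\{p:\theta_p=1\}$ is finite. It is non-empty, because $|n+\log_2t|\le1$ for some $n\ge0$ and $E_n$ is a $\delta_n$-net. By the properties of $\lambda$,
\begin{equation}\label{shape}
W(K,y,t)=(\text{a finite set})\cup\bigcup_{p\in S}\varphi_p(y).
\end{equation}
The sets $\varphi_p(y)$, $p\in S$, are pairwise disjoint by \eqref{disj}. So \eqref{add} gives $\D(W(K,y,t))=\max_{p\in S}\D(\varphi_p(y))\sim d(y)$.
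\smallskip

(C3) Let $W(K,y,t)=W(K',y',t')$ with $t\le t'\le2t$, and put $S'=S(K',t')$. By \eqref{disj} the balls $U_p$, $p\in S\cup S'$, are pairwise disjoint. Fix $p\in S$ and intersect both sides with $U_p$. By \eqref{shape}, the infinite set $\varphi_p(y)$ agrees, up to a finite set, with $\varphi_p(y')$ if $p\in S'$ and with $\emptyset$ otherwise. Hence $p\in S'$ and $y=y'$.
\end{proof}

\section{Local codes and the proof of the main theorem}\label{local}

A local code will be a union of infinitely many pieces, whereas \eqref{add} controls only finite unions. The next lemma lets us pass to the limit by compactness. Fix a function $\nu:\IN\to\IN$ that takes each value infinitely often.

\begin{lemma}\label{true}
Given numbers $r_k\in[0,1]$, $k\in\IN$, put
\begin{equation}\label{tn}
t_n=\max\Big(\{r_{\nu(n)}\}\cup\big\{\min\{r_j,\tfrac2n-r_j\}:j<\nu(n)\big\}\Big)\in[0,1].
\end{equation}
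\begin{itemize}
\item[(a)] If $r_k=0$, then $t_n=0$ for some $n$ with $\nu(n)=k$.
\item[(b)] For every $m\in\IN$ there is $n\ge m$ such that $t_i\ge\frac1{n+1}$ for all $i\le n$ with $r_{\nu(i)}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $n\in\nu^{-1}(k)$ so large that every non-zero $r_j$ with $j<k$ is at least $\frac2n$.

(b) If no $l$ satisfies $0<r_l\le\frac1m$, take $n=m$. Otherwise take the least such $l$, and choose $n\ge m$ with $\frac1{n+1}<r_l\le\frac1n$. Let $i\le n$ and $r_{\nu(i)}>0$. If $\nu(i)\le l$, then $t_i\ge r_{\nu(i)}\ge r_l$ by the minimality of $l$. If $\nu(i)>l$, then $t_i\ge\min\{r_l,\frac2i-r_l\}=r_l$.
\end{proof}

\begin{theorem}\label{code}
Every graded cube $N$ has a local code in every non-empty open set $U\subset X$.
\end{theorem}

\begin{proof}
Take $r_k,\gamma_k$ from Lemma~\ref{zero}, and define maps $t_n:N\to[0,1]$ by \eqref{tn}. Lemma~\ref{zero} applied to $2^X$ gives compact sets $A_j\subset2^X$ and numbers $\beta_j\in\Gamma$, $j\in\IN$, such that $\D>\beta_j$ on $A_j$, and every $K$ with $\D(K)>\gamma\in\Gamma$ lies in some $A_j$ with $\beta_j\ge\gamma$.

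Fix an open ball $B(x,\eta_0)\subset U$. We construct maps $\varphi_n:N\to2^X$ and radii $\eta_n>0$ by induction, starting from $\varphi_0(y)=\{x\}$. At step $n\ge1$ choose
\begin{itemize}
\item disjoint non-empty open sets $U_n,V_n\subset B(x,\eta_{n-1})$ at positive distance from $x$;
\item a non-empty compact set $K_n\subset U_n$ with $\D(K_n)\sim\gamma_{\nu(n)}^+$, using condition (3) of Theorem~\ref{main} and \eqref{class}, and adding a point if necessary;
\item a number $\e_n\in(0,1]$ such that $H(K_n,t)\subset U_n$ for $t\le\e_n$;
\item an embedding $\alpha_n:[0,1]\to V_n$, which exists since $X$ is arcwise connected.
\end{itemize}
Put
$$\varphi_n(y)=\varphi_{n-1}(y)\cup H\big(K_n,\e_nt_n(y)\big)\cup\big\{\alpha_n(r_{\nu(n)}(y))\big\}.$$
Thus $\varphi_n(y)$ is the union of a finite set and those $K_i$, $i\le n$, for which $t_i(y)=0$. For $j\le n$ consider the compact set
$$L_{n,j}=\big\{y\in N:\ t_i(y)\ge\tfrac1{n+1}\text{ for all $i\le n$ with }\D(K_i)>\beta_j\big\}.$$
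By \eqref{add} we have $\D(\varphi_n(y))\le\beta_j$ on $L_{n,j}$, so the compact sets $\varphi_n(L_{n,j})$ and $A_j$ are disjoint. Choose $\eta_n>0$ smaller than $\eta_{n-1}/2$ and $\dist(x,U_n\cup V_n)$, and such that
\begin{equation}\label{eta}
\eta_n<\dist\big(\varphi_n(L_{n,j}),A_j\big)\quad\text{for all }j\le n.
\end{equation}
This keeps all the sets $U_i,V_i$ pairwise disjoint and completes step $n$.

The set $\varphi(y)=\bigcup_n\varphi_n(y)$ is a compact subset of $U$, and $\rho(\varphi(y),\varphi_n(y))\le\eta_n$. Hence $\varphi$ is continuous. Moreover, $\varphi(y)$ meets each $V_n$ exactly in the point $\alpha_n(r_{\nu(n)}(y))$. So $\varphi(y)$ is infinite, and so is $\varphi(y)\triangle\varphi(y')$ for $y\ne y'$. It remains to show that $\varphi$ is faithful. Let $\gamma\in\Gamma$.

Suppose that $d(y)>\gamma$. By \eqref{levels} and Lemma~\ref{true}(a) there is $n$ with $t_n(y)=0$ and $\gamma_{\nu(n)}^+>\gamma$. Then $K_n\subset\varphi(y)$, so $\D(\varphi(y))\ge\D(K_n)>\gamma$.

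Suppose that $d(y)\le\gamma$, and consider any $j$ with $\beta_j\ge\gamma$. If $\D(K_i)>\beta_j$, then $\gamma_{\nu(i)}^+>\gamma$, so $r_{\nu(i)}(y)>0$ by \eqref{levels}. Lemma~\ref{true}(b) therefore gives $n\ge j$ with $y\in L_{n,j}$. By \eqref{eta}, $\varphi(y)\notin A_j$. As this holds for every such $j$, we get $\D(\varphi(y))\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $X$ embeds in $2^X$ as the set of singletons. So if $2^X$ is homeomorphic to $Q^\IQ$, then $X$ is metrizable, hence closed in $2^X$ and compact. By (F1), condition (1) is thus equivalent to $2^X$ being homeomorphic to $Q^\IQ$. This settles the case $\Gamma=\emptyset$, and we assume $\Gamma\ne\emptyset$.

Suppose that conditions (1)--(3) hold. The graded cube $2^X$ has a coding in $Q^\IQ$ by Theorem~\ref{model}, and $Q^\IQ$ has a coding in $2^X$ by Theorems~\ref{glue} and~\ref{code}. Theorem~\ref{bf} gives a faithful homeomorphism $2^X\to Q^\IQ$. It carries $\D_{\le\gamma}(X)$ onto $\{x:d(x)\le\gamma\}=Q^{\IQ_{\le\gamma}}\times s^{\IQ_{>\gamma}}$ for all $\gamma\in\Gamma$.

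Conversely, let $h$ be a homeomorphism as in the theorem. We have already obtained condition (1). Condition (2) holds because $Q^{\IQ_{\le\gamma}}\times s^{\IQ_{>\gamma}}$ is a $G_\delta$-set. For condition (3), let $\gamma\in\Gamma$ and let $U\subset X$ be non-empty and open. The set $\{K\in2^X:K\subset U\}$ is non-empty and open, and $d^{-1}(\gamma^+)$ is dense in $Q^\IQ$ by Section~\ref{smodel}. So some compact $K\subset U$ has $\D(K)\sim d(h(K))=\gamma^+$. By \eqref{class}, $\D(K)\in(\gamma]_\Gamma$.
\end{proof}

\end{document}
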